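\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of Kuhn's Equivalence Theorem\\ for Games in Product Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Heymann, De~Lara and Chancelier that,
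in a game in product form, a player with perfect recall and Borel action sets
can replace any mixed strategy by a behavioral one. The argument follows the
behavioral play only, and comes down to a telescoping sum whose terms have mean
zero. It dispenses with three of the original assumptions, and yields a single
behavioral strategy that works against all opponents. We also shorten the proof
of the converse.
\end{abstract}

\noindent\textbf{Keywords.} Kuhn's equivalence theorem, perfect recall,
behavioral strategies, Witsenhausen intrinsic model.

\section{Introduction}

In 1953, Kuhn~\cite{Kuhn} showed that a player who forgets nothing has no need
to correlate her random choices: on a finite tree, each of her mixed strategies
is equivalent to a behavioral strategy. Aumann~\cite{Aumann} extended this to
Borel action sets, with moves made in a fixed order, by viewing a mixed strategy
as a pure strategy that depends on a random seed. Schwarz~\cite{Schwarz}
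obtained a converse in that setting.

The intrinsic model of Witsenhausen~\cite{W71,W75} has neither a tree nor a
prescribed order of moves. Information is given by $\sigma$-fields on a product
set, and an outcome is the solution of a system of equations. Heymann, De~Lara
and Chancelier built their games in product form on this model. They proved
Kuhn's theorem first for finite causal games~\cite{HDC20}, and then for Borel
action sets without a causality assumption~\cite{HDC}. Theirs is the only proof
of the latter result that we know of. It conditions the mixed play on each
agent's information, and then passes from the mixed strategy to the behavioral
one by a backward induction through hybrid strategies.

\medskip

In this paper, we give a more direct proof. The behavioral player never draws
the seed of the mixed strategy. Instead, she keeps a posterior distribution on
it, samples each action from the prediction of the current posterior, and
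updates. This construction is classical; our contribution is the verification.
An agent cannot influence his own information, so an integration over his own
randomization shows that his update leaves the posterior unchanged on average.
Summing over the updates, the final posterior averages to the law of the seed.
Finally, any seed that agrees with all the actions taken leads the mixed
strategy to the very same outcome, because the equations defining the outcome
have only one solution.

\medskip

Sect.~\ref{sec:model} and Sect.~\ref{sec:games} recall the model and the
strategies. Sect.~\ref{sec:kuhn} states the equivalence theorem and its
converse, and Sect.~\ref{sec:proofs} proves them. We assume no result
of~\cite{HDC}. As in that paper, a player is ``she'' and an agent is ``he''.

\section{Witsenhausen's intrinsic model}
\label{sec:model}

We recall the model in~\S\ref{ss:model}. In~\S\ref{ss:play}, we define
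playability and prove an invariance property.

\subsection{W-models and pure strategies}
\label{ss:model}

By a \emph{field} we mean a $\sigma$-field, and $\cB$ is the Borel field
of~$[0,1]$. A \emph{Borel space} is a measurable space isomorphic to a Borel
subset of~$[0,1]$; its diagonal is measurable. A field \emph{separates} two
points if one of its members contains exactly one of them. If $\cG$ does not
separate $h$ and~$h'$, then every $\cG$-measurable mapping into a space whose
field separates points takes the same value at $h$ and~$h'$. This applies in
particular to stochastic kernels and to sections of jointly measurable mappings
into Borel spaces.

\begin{definition}[\cite{W71,W75,HDC}]
A \emph{W-model} consists of a set~$\bA$ of agents, a measurable space
$(\Omega,\cF)$ of states of Nature and, for each $a\in\bA$, a measurable space
$(\bU_a,\cU_a)$ of actions and an \emph{information field} $\cI_a\subset\cH$,
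where
\[
\bH=\Omega\times\prod_{a\in\bA}\bU_a ,
\qquad
\cH=\cF\otimes\bigotimes_{a\in\bA}\cU_a .
\]
An element $h=(h_\emptyset,(h_a)_{a\in\bA})$ of $\bH$ is a
\emph{configuration}. A \emph{pure strategy} of agent~$a$ is an
$\cI_a$-measurable mapping $\lambda_a:\bH\to\bU_a$.
\end{definition}

\subsection{Playability}
\label{ss:play}

\begin{definition}[\cite{W71,HDC}]
A W-model is \emph{playable} if, for each profile
$\lambda=(\lambda_a)_{a\in\bA}$ of pure strategies and each $\omega\in\Omega$,
the \emph{closed-loop equations}
\[
h_\emptyset=\omega,\qquad h_a=\lambda_a(h)\quad\text{for all } a\in\bA
\]
have exactly one solution. We call it the \emph{outcome} and denote it by
$S_\lambda(\omega)$.
\end{definition}

The next proposition says that an agent cannot influence his own information.
The statement and the idea of its proof come from \cite[\S2.3]{HDC}.

\begin{proposition}
\label{pr:inv}
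In a playable W-model, let $\lambda$ and $\lambda'$ be pure profiles that
differ only for agent~$a$, and let $\omega\in\Omega$. Then $\cI_a$ does not
separate $h=S_\lambda(\omega)$ and $h'=S_{\lambda'}(\omega)$.
\end{proposition}

\begin{proof}
Suppose that $I\in\cI_a$ contains $h$ but not~$h'$. Let $a$ play $h'_a$ on~$I$
and $h_a$ outside~$I$, leave the other agents unchanged, and let $g$ be the
outcome at~$\omega$. If $g\in I$, then $g$ and $h'$ both solve the closed-loop
equations in which $a$ plays the constant~$h'_a$, so $g=h'\notin I$. In the
same way, $g\notin I$ gives $g=h\in I$. Both cases are absurd.
\end{proof}

\section{Games in product form}
\label{sec:games}

A \emph{game in product form}, or \emph{W-game}, is a W-model whose agents are
partitioned into nonempty sets $\bA^p$, one for each \emph{player} $p\in P$. We
omit the preferences of the players, which are not used here.

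The space of \emph{seeds} of player~$p$ is $\bW^p=[0,1]^{\bA^p}$, with the
product field~$\cW^p$ and the product~$\ell^p$ of Lebesgue measures. Let
$(\bW,\cW,\ell)$ be the product of these probability spaces over all players.

\begin{definition}[\cite{Aumann,HDC}]
An \emph{A-mixed strategy} of player~$p$ is a family $m^p=(m_a)_{a\in\bA^p}$ of
$\cW^p\otimes\cI_a$-measurable mappings $m_a:\bW^p\times\bH\to\bU_a$. It is
\emph{A-behavioral} if each $m_a$ is $\sigma(w_a)\otimes\cI_a$-measurable,
where $w_a$ is the coordinate~$a$ of the seed.
\end{definition}

Given a profile $m=(m^p)_{p\in P}$ of A-mixed strategies, each $w\in\bW$
defines a pure profile $m(w,\cdot)$. The superscript $-p$ refers to the players
other than~$p$.

\begin{definition}[\cite{HDC}]
A W-game is \emph{playable and measurable} if its W-model is playable and, for
every profile~$m$ of A-mixed strategies, the mapping
\[
T_m:(\Omega\times\bW,\cF\otimes\cW)\to(\bH,\cH),
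\qquad T_m(\omega,w)=S_{m(w,\cdot)}(\omega),
\]
is measurable. For a probability~$\nu$ on $(\Omega,\cF)$, the law of the
outcome is then $\bQ^\nu_m=(\nu\otimes\ell)\circ T_m^{-1}$.
\end{definition}

\section{Kuhn's equivalence theorem}
\label{sec:kuhn}

We define perfect recall in~\S\ref{ss:recall} and state the two theorems
in~\S\ref{ss:results}. From now on, $p$ is a player whose set $\bA^p$ of agents
is finite.

\subsection{Perfect recall}
\label{ss:recall}

An \emph{ordering} $\kappa$ is a sequence, possibly empty, of distinct agents
of~$\bA^p$. We write $b\in\kappa$ when $b$ occurs in~$\kappa$, and $\kappa a$
for $\kappa$ followed by an agent $a\notin\kappa$. A
\emph{configuration-ordering} $\varphi$ assigns to each $h\in\bH$ an ordering
$\varphi(h)$ of all of~$\bA^p$. We set
\[
\bH_\kappa=\{h\in\bH \mid \varphi(h)\text{ begins with }\kappa\},
\qquad
\cC_\kappa=\bigvee_{b\in\kappa}\bigl(\cI_b\vee\sigma(h_b)\bigr).
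\]
Thus $\cC_\kappa$ records the information and the actions of the agents
in~$\kappa$, and $\cC_\emptyset$ is trivial. For a fixed agent~$a$, the
finitely many sets $\bH_{\kappa a}$ partition~$\bH$.

\begin{definition}[\cite{HDC}]
Player~$p$ has \emph{perfect recall} if there is a configuration-ordering such
that $\bH_{\kappa a}\cap G\in\cI_a$ for every ordering $\kappa a$ and every
$G\in\cC_\kappa$.\footnote{It does not matter whether the case
$\kappa=\emptyset$ is required: it follows from the other cases, because the
sets $\bH_{\kappa a}$ partition~$\bH$.}
\end{definition}

Taking $G=\bH$ gives $\bH_{\kappa a}\in\cI_a$. Hence the sets $G$ with
$\bH_{\kappa a}\cap G\in\cI_a$ form a field, which contains both $\cC_\kappa$
and~$\cI_a$. We will therefore use perfect recall in the form
\begin{equation}
\label{eq:recall}
\bH_{\kappa a}\cap G\in\cI_a
\quad\text{for all } G\in\cG_{\kappa a},
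\qquad\text{where } \cG_{\kappa a}=\cC_\kappa\vee\cI_a .
\end{equation}

The following notion is needed only for the converse. Let $\cH^p_\kappa$ be the
field generated by the coordinates of Nature, of the agents of the other
players, and of the agents in~$\kappa$.

\begin{definition}[\cite{HDC}]
Player~$p$ satisfies \emph{partial causality} with the
configuration-ordering~$\varphi$ if $\bH_{\kappa a}\cap I\in\cH^p_\kappa$ for
every ordering $\kappa a$ and every $I\in\cI_a$.
\end{definition}

\subsection{Main results}
\label{ss:results}

\subsubsection{Sufficiency of perfect recall}

\begin{theorem}[Kuhn's theorem]
\label{th:kuhn}
In a playable and measurable W-game, let $p$ be a player with finitely many
agents, whose action spaces are Borel spaces. Suppose that $p$ has perfect
recall. Then, for every A-mixed strategy $m^p$, there is an A-behavioral
strategy $m'^p$ such that
\[
\bQ^\nu_{(m^p,m^{-p})}=\bQ^\nu_{(m'^p,m^{-p})}
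\]
for every probability $\nu$ on $(\Omega,\cF)$ and all A-mixed strategies
$m^{-p}$ of the other players.
\end{theorem}

This contains the main theorem of \cite[\S4.2.1]{HDC}, which makes three
further assumptions: that $\Omega$ is a Borel space, that the information
fields of~$p$ are generated by mappings into Borel spaces, and that the partial
solution maps of~$p$ are measurable. Moreover, $m'^p$ may depend there on $\nu$
and~$m^{-p}$, whereas here it depends on neither, as in Kuhn's original
statement. Aumann's theorem~\cite{Aumann} is not a special case, since it
allows countably many moves, in a fixed order.

\subsubsection{Necessity of perfect recall}

\begin{theorem}
\label{th:converse}
In a playable and measurable W-game with finitely many players, let $p$ be a
player with finitely many agents who satisfies partial causality
with~$\varphi$. Suppose that, for each $a\in\bA^p$, the set $\bU_a$ has at
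least two elements and $\cI_a$ is generated by a mapping $Z_a$ into a Borel
space. Suppose also that there are an ordering $\kappa c$, an agent
$b\in\kappa$ and configurations $h^+,h^-\in\bH_{\kappa c}$ with
\begin{equation}
\label{eq:forget}
Z_c(h^+)=Z_c(h^-),
\qquad
\bigl(Z_b(h^+),h^+_b\bigr)\neq\bigl(Z_b(h^-),h^-_b\bigr).
\end{equation}
Then there are a probability~$\nu$ and A-mixed strategies $m^p$, $m^{-p}$ such
that $\bQ^\nu_{(m^p,m^{-p})}\neq\bQ^\nu_{(m'^p,m^{-p})}$ for every A-behavioral
strategy~$m'^p$.
\end{theorem}

This is the converse given in \cite[\S4.2.2]{HDC}. The finiteness of~$P$ is not
listed there, but the proof uses it through the inequality $2^{-|P|}>0$, and it
cannot be dropped. Indeed, let $\Omega$ be a singleton and let all actions be
binary. Let the other players be uninformed single agents $1,2,\dots$, and let
$\bA^p=\{b,c\}$ with $Z_b(h)=\limsup_i h_i$ and $Z_c(h)=h_b$. All the other
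assumptions hold, with the order $(b,c)$. Yet, for any $m^{-p}$, the signal
$Z_b$ is almost surely constant by the zero-one law. So, under any~$m^p$, the
pair $(h_b,h_c)$ is independent of the other actions. Its law is obtained
behaviorally when $b$ uses the law of~$h_b$ and $c$ uses the conditional law of
$h_c$ given~$h_b$.

\section{Proofs of the main results}
\label{sec:proofs}

Theorem~\ref{th:kuhn} is proved in~\S\ref{ss:proof1} and
Theorem~\ref{th:converse} in~\S\ref{ss:proof2}. The two proofs are independent.

\subsection{Proof of Theorem~\ref{th:kuhn}}
\label{ss:proof1}

We need two textbook facts on stochastic kernels, both also used in~\cite{HDC}.
Let $(\mathbb{X},\mathcal{X})$ be any measurable space, and let $\bU$ and
$\mathbb{V}$ be Borel spaces.
\begin{itemize}
\item \emph{Disintegration} \cite[Proposition~7.27]{BS}. If $q$ is a stochastic
kernel from $\mathbb{X}$ to $\bU\times\mathbb{V}$, with first marginal~$\beta$,
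there is a stochastic kernel $K$ from $\mathbb{X}\times\bU$ to~$\mathbb{V}$
such that $q(\dd u\,\dd w\mid x)=\beta(\dd u\mid x)\,K(\dd w\mid x,u)$ for
every~$x$.
\item \emph{Realization} \cite[Lemma~3.22]{Kallenberg}. If $\beta$ is a
stochastic kernel from $\mathbb{X}$ to~$\bU$, there is a measurable mapping
$f:[0,1]\times\mathbb{X}\to\bU$ such that, for every~$x$, the law of
$f(\cdot,x)$ under Lebesgue measure is $\beta(\cdot\mid x)$.
\end{itemize}
The proof has three steps: we construct the posteriors and the behavioral
strategy, we show that each update has mean zero, and we add up the updates.

\paragraph{Step 1. The behavioral strategy.}
We define stochastic kernels $\mu_\kappa$ from $(\bH,\cC_\kappa)$ to~$\bW^p$
recursively, starting from $\mu_\emptyset(\cdot\mid h)=\ell^p$. Let
$\mu_\kappa$ be given and let $a\notin\kappa$. The law of $(m_a(w,h),w)$ under
$\mu_\kappa(\dd w\mid h)$ is a stochastic kernel from $(\bH,\cG_{\kappa a})$ to
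$\bU_a\times\bW^p$. Disintegrate it to get $K_{\kappa a}$, and realize its
first marginal by~$f_{\kappa a}$. Evaluating this kernel on the measurable set
$\{(u,w)\mid w\in F,\ m_a(w,h)=u\}$ gives, for all $h\in\bH$ and $F\in\cW^p$,
\begin{equation}
\label{eq:bayes}
\mu_\kappa(F\mid h)=\int_0^1
K_{\kappa a}\bigl(F\cap\{m_a(\cdot,h)=u_t\}\bigm| h,u_t\bigr)\,\dd t,
\qquad\text{where } u_t=f_{\kappa a}(t,h).
\end{equation}
We set $\mu_{\kappa a}(\cdot\mid h)=K_{\kappa a}(\cdot\mid h,h_a)$, which is
$\cC_{\kappa a}$-measurable in~$h$. This completes the recursion.

For $a\in\bA^p$ and $v\in\bW^p$, define
\[
m'_a(v,h)=f_{\kappa a}(v_a,h)\qquad\text{when } h\in\bH_{\kappa a}.
\]
By~\eqref{eq:recall}, the intersection of $[0,1]\times\bH_{\kappa a}$ with any
member of $\cB\otimes\cG_{\kappa a}$ belongs to $\cB\otimes\cI_a$ (it suffices
to check this on rectangles). Hence $m'^p=(m'_a)_{a\in\bA^p}$ is an
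A-behavioral strategy. It involves neither $\nu$ nor~$m^{-p}$.

\paragraph{Step 2. Each update has mean zero.}
Fix $m^{-p}$, a state~$\omega$ and the seeds $w^{-p}$ of the other players. Let
$X(w)$ be the outcome when $p$ uses $m^p$ with seed~$w$, and $Y(v)$ the outcome
when she uses $m'^p$ with seed~$v$. The mappings $X,Y:\bW^p\to\bH$ are
measurable, since the game is. Fix $E\in\cH$ and set
\begin{align*}
F_\kappa(h)&=\{w\in\bW^p\mid X(w)\in E
\text{ and } m_b(w,h)=h_b\text{ for all } b\in\kappa\},\\
M_\kappa(h)&=\mu_\kappa\bigl(F_\kappa(h)\bigm| h\bigr).
\end{align*}
The set $\{(w,h)\mid w\in F_\kappa(h)\}$ belongs to $\cW^p\otimes\cC_\kappa$,
so $M_\kappa$ is $\cC_\kappa$-measurable. We claim that, for every
ordering~$\kappa a$,
\begin{equation}
\label{eq:zero}
\int_{\bW^p}\ind_{\bH_{\kappa a}}(Y)\,
\bigl(M_{\kappa a}(Y)-M_\kappa(Y)\bigr)\,\dd\ell^p=0 .
\end{equation}

By Fubini's theorem, it suffices to integrate over $t=v_a$, with the other
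coordinates of~$v$ fixed. Write $Y(t)$ for the outcome. If no $Y(t)$ lies
in~$\bH_{\kappa a}$, the integrand vanishes. Otherwise, pick
$h=Y(t_0)\in\bH_{\kappa a}$. Changing $t$ changes the pure strategy of
agent~$a$ only. So, by Proposition~\ref{pr:inv} and~\eqref{eq:recall}, every
$Y(t)$ lies in $\bH_{\kappa a}\cap G$ whenever $h\in G\in\cG_{\kappa a}$. In
other words, $Y(t)\in\bH_{\kappa a}$, and $\cG_{\kappa a}$ does not separate
$Y(t)$ and~$h$.

We may thus replace $Y(t)$ by $h$ as the configuration argument of $F_\kappa$,
$M_\kappa$, $m_a$, $f_{\kappa a}$ and~$K_{\kappa a}$. The closed-loop equation
of agent~$a$ becomes $Y(t)_a=f_{\kappa a}(t,h)=u_t$, and therefore
\begin{align*}
M_\kappa(Y(t))&=\mu_\kappa\bigl(F_\kappa(h)\bigm| h\bigr),\\
M_{\kappa a}(Y(t))&=
K_{\kappa a}\bigl(F_\kappa(h)\cap\{m_a(\cdot,h)=u_t\}\bigm| h,u_t\bigr).
\end{align*}
By~\eqref{eq:bayes}, these two functions of~$t$ have the same integral. This
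proves~\eqref{eq:zero}.

\paragraph{Step 3. The updates telescope.}
The function $M_\emptyset$ is the constant $\ell^p(X\in E)$. For every
$h\in\bH$, telescoping along the initial segments of $\varphi(h)$ gives
\[
M_{\varphi(h)}(h)=\ell^p(X\in E)
+\sum_{\kappa a}\ind_{\bH_{\kappa a}}(h)\,
\bigl(M_{\kappa a}(h)-M_\kappa(h)\bigr),
\]
where the sum is over the finitely many nonempty orderings.

Now let $h=Y(v)$, and suppose that $w\in F_{\varphi(h)}(h)$. Then $h$ satisfies
all the closed-loop equations that define~$X(w)$. It satisfies those of the
agents of~$p$ by definition of $F_{\varphi(h)}(h)$, and the others because they
are the same for $X(w)$ and~$Y(v)$. By playability, $h=X(w)\in E$. So
$F_{\varphi(h)}(h)$ is empty unless $h\in E$, whence
$M_{\varphi(Y)}(Y)\leq\ind_E(Y)$. Together with~\eqref{eq:zero}, this yields
\[
\ell^p(X\in E)=\int_{\bW^p}M_{\varphi(Y)}(Y)\,\dd\ell^p\leq\ell^p(Y\in E).
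\]
The same inequality holds for the complement of~$E$, so it is an equality.
Integrating it over $(\omega,w^{-p})$ with respect to $\nu\otimes\ell^{-p}$
gives $\bQ^\nu_{(m^p,m^{-p})}(E)=\bQ^\nu_{(m'^p,m^{-p})}(E)$. \qed

\subsection{Proof of Theorem~\ref{th:converse}}
\label{ss:proof2}

As in \cite[\S5.2]{HDC}, a coin toss correlates the action of~$c$ with
something that he has forgotten. We treat at once the two cases distinguished
there, and we use playability in place of an induction along the ordering.

\paragraph{Step 1. Preliminaries.}
Each field $\cU_a$ separates points. Indeed, if it did not separate $u\neq u'$,
then ``play $u$ if $h_a=u$, and $u'$ otherwise'' would be a pure strategy, and
would give two outcomes against constant strategies. In particular, we may
write an A-behavioral strategy as $m'_a(v_a,h)$.

For $a\in\kappa c$, let $I_a=\{Z_a=Z_a(h^+)\}$, and set
$G=\bH_{\kappa c}\cap\bigcap_{a\in\kappa c}I_a$. This is the intersection of
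the sets $\bH_{\kappa' a}\cap I_a$ over the initial segments $\kappa' a$
of~$\kappa c$, so $G\in\cH^p_\kappa$ by partial causality. Changing the
coordinate $h^+_c$ therefore keeps $h^+$ in~$G$, and
preserves~\eqref{eq:forget}. So we may assume that $h^+_c\neq h^-_c$.

\paragraph{Step 2. The mixed profile.}
For every $a\in\bA$, let $\lambda^\pm_a$ be the constant strategy~$h^\pm_a$,
with one exception. If $h^+_b=h^-_b$, then $h^-\notin I_b$
by~\eqref{eq:forget}, and we change $\lambda^-_b$ on~$I_b$ to a different
constant. In all cases, $h^\pm$ is the outcome of $\lambda^\pm$ at
$\omega^\pm=h^\pm_\emptyset$, and $\lambda^-_b$ is equal on $I_b$ to a constant
$\bar u\neq h^+_b$.

Let each player use her seed to toss a fair coin, which selects $\lambda^+$ or
$\lambda^-$ for all her agents. Call this profile~$m$, and let
$\nu=\frac12(\delta_{\omega^+}+\delta_{\omega^-})$ and $\bQ=\bQ^\nu_m$. As $P$
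is finite, every event that contains $h^+$ or $h^-$ has positive
$\bQ$-probability.

Choose sets $V_a\in\cU_a$, for $a\in\kappa c$, such that
\begin{itemize}
\item[(i)] $h^+_a\in V_a$ for $a\in\kappa$, and $\bar u\notin V_b$,
$h^-_c\in V_c$, $h^+_c\notin V_c$;
\item[(ii)] $G$ contains every configuration $g$ that agrees with $h^+$ on
Nature and on the agents of the other players, and has $g_a\in V_a$ for all
$a\in\kappa$.
\end{itemize}
Singletons will do if they are measurable. In general, a member of
$\bigotimes_{a\in\kappa}\cU_a$ contains a measurable rectangle around each of
its points, because the sets whose indicator is constant on some such rectangle
around a given point form a field that contains all measurable rectangles.
Applying this to the section of~$G$ at~$h^+$ gives~(ii). Separation of points
then lets us shrink $V_b$ and choose $V_c$ to get~(i).

Let $E_a=I_a\cap\{h_a\in V_a\}$. Then $h^+\in E_a$ for $a\in\kappa$, and
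$h^-\in E_c$, so $\bQ(E_a)>0$ for all $a\in\kappa c$. On the other hand,
\begin{equation}
\label{eq:null}
\bQ(E_b\cap E_c)=0,
\end{equation}
since $E_c$ fails when $p$ selects~$\lambda^+$, and $E_b$ fails when she
selects~$\lambda^-$.

\paragraph{Step 3. No behavioral strategy is equivalent.}
Suppose that an A-behavioral strategy $m'^p$ also gives the law~$\bQ$. Its
outcome can lie in $E_a$ only if $m'_a(v_a,h^+)\in V_a$, so this condition
on~$v_a$ has positive probability. By independence, with positive probability
it holds for all $a\in\kappa c$ while all the other players
select~$\lambda^+$.

For such seeds, replace the strategy of each $a\in\kappa c$ by the constant
$m'_a(v_a,h^+)$, and let $g$ be the outcome at~$\omega^+$. By~(ii), $g\in G$,
so $m'_a(v_a,g)=m'_a(v_a,h^+)=g_a$ for all $a\in\kappa c$. By playability, $g$
is also the outcome without the replacement. As $g\in E_b\cap E_c$, this
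contradicts~\eqref{eq:null}. \qed

\section{Discussion}

Several ingredients of the proof of Theorem~\ref{th:kuhn} are borrowed.
Conditioning the seed on the player's own past actions is Kuhn's
idea~\cite{Kuhn}, and doing so one action at a time in Borel spaces goes back
to Aumann~\cite{Aumann}. That posteriors average to the prior is a standard
tool in games with incomplete information~\cite{AM}. Proposition~\ref{pr:inv}
is due to~\cite{HDC}.

The simplification lies in Steps~2 and~3 of~\S\ref{ss:proof1}. We never
identify a conditional distribution of the mixed play: that play enters only
through the fixed set of seeds $\{X\in E\}$ and the uniqueness of the outcome.
This removes the regular conditional distributions given the agents' signals,
the Doob factorizations, the partial solution maps and the hybrid strategies of
\cite[\S5.1]{HDC}, together with the three assumptions that they require. Nor
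do we have to show that the game can be played sequentially, as a reduction to
Aumann's theorem would demand, since each term of the telescoping sum is
handled by varying the randomization of a single agent.

\end{document}
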